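\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{notn}{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{On the Field of Definition of Normalized Period Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\VV$ be a polarized integral variation of Hodge structure on a smooth variety $S$ over $\Qbar$. Urbanik proved that if the de Rham data of $\VV$ are defined over $\Qbar$, then so are the normalization of the period image and the map to it from $S$. We give a short proof, whose main step is a trace computation based on the theorem of the fixed part. The proof needs no hypothesis on the de Rham data, and works over any algebraically closed subfield of $\CC$.
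\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a smooth variety over an algebraically closed field $k \subset \CC$, and let $\VV$ be a polarized integral variation of Hodge structure on $S(\CC)$. The case to keep in mind is $k = \Qbar$, with $\VV$ coming from a smooth projective family. Identifying points which carry isomorphic Hodge structures produces a quotient of $S$ by transcendental means. Is this quotient defined over $k$? Urbanik \cite{Urb} showed that its normalization is, when $k = \Qbar$ and the Hodge bundle, filtration, connection and polarization of $\VV$ have models over $k$. His proof uses higher-dimensional jet spaces, the Ax--Schanuel theorem for period maps, the automorphism groups of flag varieties, and canonical models of Shimura varieties. Our aim is to prove the theorem without these tools.

We first fix the setting. Varieties are separated, integral and of finite type, and we use one symbol for a $k$-variety, its base change to $\CC$, and its space of complex points. A \emph{variation} is a polarized variation of pure Hodge structure on a local system of lattices. Let $(V,Q)$ be the polarized lattice underlying a fibre of $\VV$, let $D$ be the period domain, and put $G(\ZZ) = \Aut(V,Q)$. For a subgroup $\Gamma \subset G(\ZZ)$ containing the monodromy we have a period map $\varphi : S \to \Gamma \backslash D$. We say that $\varphi$ has \emph{algebraic image} if it is the composite of a dominant map of complex varieties $S \to T$ and a closed analytic embedding $T \hookrightarrow \Gamma \backslash D$. By \cite[Theorem 1.1]{BBT} this always holds when $\Gamma$ has finite index in $G(\ZZ)$. Since $S$ is normal, we then have a factorization
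\[ S \xrightarrow{\ p\ } T^{\nu} \longrightarrow T \]
through the normalization of $T$.

A quotient of a $k$-variety need not be defined over $k$. For instance, if $E$ is an elliptic curve over $k$ and $c \in E(\CC) \setminus E(k)$, the quotient map of $E$ by the involution $x \mapsto c - x$ is not. Here the graph of the involution moves with $c$. The heart of the matter is to exclude such motion for the relation
\[ R = \{ (s,s') \in S \times S : \varphi(s) = \varphi(s') \} . \]

\begin{defn}
A \emph{family of correspondences} on $S$ over an open ball $\Delta$ is a subspace $\mathcal{C} \subset S \times S \times \Delta$ such that $\mathcal{C} \to \Delta$ is a trivial topological fibre bundle and each fibre $C_b$ is a smooth locally closed subvariety of $S \times S$.
\end{defn}

\begin{prop}
\label{rigid}
Suppose the monodromy of $\VV$ is trivial modulo $3$. Let $\mathcal{C}$ be a family of correspondences over $\Delta$, and let $o \in \Delta$. If $C_o \subset R$ and both projections $C_o \to S$ are dominant, then $C_b \subset R$ for every $b \in \Delta$.
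\end{prop}

To apply this we spread out $p$ to a family of maps defined over $k$. The proposition forces the nearby members to have the same general fibres as $p$. When $p$ is proper this makes them isomorphic to $p$, and a member whose parameter is a $k$-point gives the required model. We obtain:

\begin{thm}
\label{main}
Let $S$ be a smooth variety over an algebraically closed field $k \subset \CC$, and let $\VV$ be a variation on $S(\CC)$. Take $\Gamma = G(\ZZ)$, or more generally any subgroup containing the monodromy for which $\varphi$ has algebraic image. Then $T^{\nu}$ has a unique $k$-model for which $p : S \to T^{\nu}$ is defined over $k$.
\end{thm}

\begin{cor}
\label{points}
Take $\Gamma = G(\ZZ)$, suppose that $\varphi$ is quasi-finite, and let $s \in S(k)$ be such that $T$ is unibranch at $\varphi(s)$. If $s' \in S(\CC)$ and $\VV_{s'} \simeq \VV_s$ as polarized integral Hodge structures, then $s' \in S(k)$.
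\end{cor}

\noindent With $k = \Qbar$ these statements contain Theorems 1.6 and 7.6 and Corollaries 1.7 and 7.8 of \cite{Urb}. We assume neither that $\varphi$ is proper nor that the de Rham data of $\VV$ are defined over $k$.

\subsection{Rigidity from Traces}

Let us describe the proof of Proposition \ref{rigid}. The two pullbacks of $\VV$ to $C_o$ are isomorphic, so their local systems remain isomorphic on every $C_b$. We thus have two variations on a single local system, and we record them by their grading operators $\theta_1$ and $\theta_2$. By the theorem of the fixed part, $\theta_1 - \theta_2$ lies in the algebra $A$ of flat endomorphisms. The same theorem shows that $\tr(a\theta_i)$ is constant along $C_o$ for each $a \in A$. This function is pulled back from the universal cover of $S$, and $C_o$ dominates $S$, so it is constant in $b$ as well. Hence $\theta_1 - \theta_2$ is an element of $A$ orthogonal to $A$ for the trace form, and it must vanish.

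The only other Hodge theory in the proof of Theorem \ref{main} is Griffiths' extension theorem, which reduces us to a proper period map.

\subsection{Relation to Earlier Work}

From \cite{Urb}, where the theorem is first proved and the suggestion for it is credited to Tsimerman, we take the plan of studying $T^{\nu}$ through the relation it induces on $S$. The reduction to a proper period map, and the use of normality to turn a correspondence into an isomorphism, also appear there. We use none of the results of that paper, and we do not recover its results on jets.

The closest argument to ours is that of Saito and Schnell \cite{SS} on fields of definition of Hodge loci; see also Voisin \cite{Voi}. They spread out a component of a Hodge locus, extend the Hodge class flatly to nearby fibres, and apply the theorem of the fixed part, with only the base assumed to be defined over $k$. We follow this pattern. They require a $k$-point on the component, which lies on every fibre of the spread and fixes the Hodge type. On a component of $R$ no such point need be known in advance, and the trace argument takes its place. Klingler, Otwinowska and Urbanik \cite{KOU} instead replace the point by a condition on algebraic monodromy groups. It is plausible that their criterion also applies to the components of $R$ considered here, but that route goes through the structure of monodromy groups and special subvarieties, which we avoid.

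That flat endomorphisms govern deformations of period maps is an idea of Faltings \cite{Fal} and Peters \cite{Pet90}, and the passage from rigidity to fields of definition is surveyed in \cite{Pet17}. For the descent of the Stein factorization of a geometric period map, which is finite over $T^{\nu}$, see \cite[\S 1.4]{BST}.

\section{Flat Endomorphisms}

In this section we draw three consequences from the following theorem of Griffiths, Deligne and Schmid \cite[Theorem 7.22]{Sch}.

\begin{thm}[Theorem of the fixed part]
\label{fixed}
Let $\mathbb{W}$ be a variation on a smooth complex variety. The Hodge components of a global flat section of $\mathbb{W}_{\CC}$ are flat.
\end{thm}

\begin{notn}
Let $n$ be the weight. For $h \in D$ we write $V^r_h \subset V_{\CC}$ for the summand of type $(r,n-r)$, and $\theta(h) \in \End(V_{\CC})$ for the operator which multiplies $V^r_h$ by $r$. The map $\theta : D \to \End(V_{\CC})$ is injective and real analytic.
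\end{notn}

Let $M$ be a smooth complex variety with universal cover $\wt{M}$. We describe a variation on $M$ by its monodromy $\rho : \pi_1(M) \to G(\ZZ)$ and its $\rho$-equivariant period map $\psi : \wt{M} \to D$. We write $A_{\rho} \subset \End(V_{\CC})$ for the algebra of endomorphisms commuting with the image of $\rho$. The next lemma can also be read off from Deligne's decomposition of a variation \cite[Proposition 1.13]{Del}, but we prove it directly.

\begin{lem}
\label{flat}
Let $(\rho,\psi)$ be a variation on $M$.
\begin{itemize}
\item[(i)] If $(\rho,\psi')$ is a second variation with the same monodromy, then $\theta(\psi(x)) - \theta(\psi'(x)) \in A_{\rho}$ for every $x \in \wt{M}$.
\item[(ii)] For each $a \in A_{\rho}$, the function $x \mapsto \tr(a\,\theta(\psi(x)))$ is constant on $\wt{M}$.
\item[(iii)] The bilinear form $(a,a') \mapsto \tr(aa')$ is non-degenerate on $A_{\rho}$.
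\end{itemize}
\end{lem}

\begin{proof}
The global flat homomorphisms from the complexification of $(\rho,\psi')$ to that of $(\rho,\psi)$ are the elements of $A_{\rho}$. By Theorem \ref{fixed}, each $a \in A_{\rho}$ is therefore a finite sum
\begin{equation}
\label{decomp}
a = \sum_m a_m, \qquad a_m \in A_{\rho}, \qquad a_m\big(V^r_{\psi'(x)}\big) \subset V^{r+m}_{\psi(x)} \ \text{ for all } r, x .
\end{equation}

(i) The inclusions in (\ref{decomp}) say that $\theta(\psi(x))\, a_m - a_m\, \theta(\psi'(x)) = m a_m$. Take $a = \mathrm{id}$ and sum over $m$.

(ii) From now on we use (\ref{decomp}) with $\psi' = \psi$. For $m \neq 0$ the operator $a_m \theta(\psi(x))$ shifts the grading, so it has trace zero. Thus
\[ \tr(a\,\theta(\psi(x))) = \sum_r r \tr\big(a_0 \mid V^r_{\psi(x)}\big) . \]
Each trace on the right is a sum of some of the eigenvalues of the fixed operator $a_0$, counted with multiplicity. Our function is therefore continuous with finitely many values, hence constant.

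(iii) Fix $x$. Let $H$ be the Hodge metric, the definite Hermitian form given by $H(v,w) = i^{2r-n} Q(v,\overline{w})$ for $v \in V^r_{\psi(x)}$. Define $a^{\dagger}$ by $Q(av,w) = Q(v,a^{\dagger}w)$. Since $\rho$ is real and preserves $Q$, the algebra $A_{\rho}$ is stable under complex conjugation and under $\dagger$. The $H$-adjoint of $a_m$ is $(-1)^m \overline{a_m^{\dagger}}$, so the $H$-adjoint $a^{*}$ of any $a \in A_{\rho}$ lies in $A_{\rho}$. Finally, $\tr(aa^{*}) > 0$ if $a \neq 0$.
\end{proof}

\section{Rigidity of Dominant Correspondences}

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $\wt{\mathcal{C}}$ be the universal cover of $\mathcal{C}$, with deck group $\Pi$. As $\mathcal{C}$ is a trivial bundle over a ball, the preimage $\wt{C}_b$ of each $C_b$ is the universal cover of $C_b$, with the same deck group. Lift $\varphi$ to $\wt{\varphi} : \wt{S} \to D$, and lift the two projections $\mathcal{C} \to S$ to maps $f_1, f_2 : \wt{\mathcal{C}} \to \wt{S}$.

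We first identify the two monodromy representations. Since $C_o \subset R$, the connected complex manifold $\wt{C}_o$ is the union, over the countably many $\gamma \in \Gamma$, of the closed analytic subsets on which $\wt{\varphi} \circ f_1 = \gamma \wt{\varphi} \circ f_2$. By Baire's theorem one of these subsets is all of $\wt{C}_o$. For the corresponding $\gamma$, put
\[ \Phi_1 = \wt{\varphi}, \qquad \Phi_2 = \gamma \wt{\varphi}, \qquad \psi_j = \Phi_j \circ f_j : \wt{\mathcal{C}} \to D , \]
so that $\psi_1 = \psi_2$ on $\wt{C}_o$. Each $\psi_j$ is equivariant for a representation $\rho_j : \Pi \to G(\ZZ)$, namely the monodromy of the pullback of $\VV$, conjugated by $\gamma$ when $j = 2$. Both representations are trivial modulo $3$. For $g \in \Pi$ and $x \in \wt{C}_o$ we have
\[ \rho_1(g) \psi_1(x) = \psi_1(gx) = \psi_2(gx) = \rho_2(g) \psi_1(x) . \]
Stabilizers in $G(\ZZ)$ of points of $D$ are finite, so $\rho_1(g)^{-1}\rho_2(g)$ has finite order. By Minkowski's lemma, an integral matrix of finite order which is trivial modulo $3$ is the identity. Hence $\rho_1 = \rho_2$, and we call this representation $\rho$. For every $b$, the pairs $(\rho,\psi_1)$ and $(\rho,\psi_2)$ now restrict to variations on $C_b$, and the algebra $A_{\rho}$ does not depend on $b$.

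Fix $a \in A_{\rho}$, and consider the real analytic functions
\[ \tau_j : \wt{S} \to \CC, \qquad \tau_j(y) = \tr(a\,\theta(\Phi_j(y))), \qquad j = 1,2 . \]
By Lemma \ref{flat}(ii) on $C_o$, the function $\tau_j$ is constant on $f_j(\wt{C}_o)$. This set has non-empty interior, because a dominant map of smooth complex varieties is a submersion somewhere. So $\tau_j$ is constant on $\wt{S}$. The two constants are equal, since $\psi_1 = \psi_2$ on $\wt{C}_o$. We have shown that
\[ \tr\Big( a \, \big(\theta(\psi_1(x)) - \theta(\psi_2(x))\big) \Big) = 0 \qquad \text{for all } a \in A_{\rho} \text{ and all } x \in \wt{\mathcal{C}} . \]

Let $x \in \wt{C}_b$. The difference $\theta(\psi_1(x)) - \theta(\psi_2(x))$ lies in $A_{\rho}$ by Lemma \ref{flat}(i) on $C_b$, and so it is zero by Lemma \ref{flat}(iii). Thus $\psi_1(x) = \psi_2(x)$, and as $\gamma \in \Gamma$ this gives $C_b \subset R$.
\end{proof}

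\begin{rem}
Dominance cannot be dropped. Take $S = S_1 \times S_2$ with the direct sum of two non-constant variations, a small ball $\Delta \subset S_2$, and $C_b = \{ ((s,o),(s,b)) : s \in S_1 \}$. Then $C_o \subset R$, but a general $C_b$ is not contained in $R$.
\end{rem}

\section{Families of Proper Maps}

We next show that a member of a family of proper maps with normal targets is determined, within the family, by its general fibres. We use Zariski's main theorem in the following form: a surjective, quasi-finite and generically injective map of complex varieties with normal target is an isomorphism.

\begin{lem}
\label{family}
Let $S$ and $B$ be complex varieties, let $\mathcal{Y} \to B$ be separated of finite type, and let $P : S \times B \to \mathcal{Y}$ be a $B$-morphism whose fibres $p_b : S \to Y_b$ are proper surjections onto normal varieties. Let $b, c \in B$, and suppose that
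\[ p_b^{-1}(p_b(s)) = p_c^{-1}(p_c(s)) \]
as sets for all $s$ in a dense Zariski open $U \subset S$. Then there is an isomorphism $\alpha : Y_b \to Y_c$ with $\alpha \circ p_b = p_c$.
\end{lem}

\begin{proof}
We begin with the argument of the classical rigidity lemma \cite[\S 4]{Mum}. Let $F \subset S$ be a complete subvariety. The set of $t \in B$ for which $p_t$ is constant on $F$ is closed, as $\mathcal{Y}$ is separated. It is also open: if $P(F \times \{t\})$ is a point, then by completeness of $F$ the nearby slices map into an affine neighbourhood of that point, and so are contracted. As $B$ is connected, $p_b$ and $p_c$ contract the same complete subvarieties to points.

Let $W \subset Y_b \times Y_c$ be the image of the proper map $(p_b,p_c)$, a closed subvariety. The fibre of $W \to Y_b$ over $y$ is $p_c(p_b^{-1}(y))$, which is non-empty. It is finite, since the irreducible components of $p_b^{-1}(y)$ are complete and hence contracted by $p_c$. It is a single point for $y$ in $p_b(U)$, which contains a dense open set. By Zariski's main theorem $W \to Y_b$ is an isomorphism. By symmetry so is $W \to Y_c$, and $W$ is the graph of the desired $\alpha$.
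\end{proof}

\section{Main Results}

\subsection{The Proper Case}

\begin{prop}
\label{proper}
In the setting of Theorem \ref{main}, suppose that $\varphi$ is proper and that the monodromy is trivial modulo $3$. Then $T^{\nu}$ has a $k$-model for which $p$ is defined over $k$.
\end{prop}

\begin{proof}
Put $Y = T^{\nu}$. The map $p : S \to Y$ is proper and surjective. By generic smoothness there is a smooth dense Zariski open subset of $T$ over which $S \to T$ is smooth. Let $Y^{\circ} \subset Y$ and $S^{\circ} \subset S$ be its preimages. As $Y^{\circ}$ embeds in $T$, we have
\[ Z := S^{\circ} \times_{Y^{\circ}} S^{\circ} = R \cap (S^{\circ} \times S) . \]
Both projections $Z \to S$ are smooth. So each connected component of $Z$ is a smooth variety which is Zariski open in $R$ and dominates both factors.

\emph{Step 1: spreading out.} Choose a smooth compactification of $Z$ with normal crossings boundary \cite{Hir}. Together with $Y$, $Y^{\circ}$ and $p$, it is defined over a finitely generated $k$-subalgebra of $\CC$. Let $B$ be the spectrum of this algebra, and let $o \in B(\CC)$ be the point given by its inclusion in $\CC$. We obtain a separated $B$-scheme $\mathcal{Y}$ of finite type, an open subscheme $\mathcal{Y}^{\circ}$, and a $B$-morphism $P : S \times B \to \mathcal{Y}$, all defined over $k$, whose fibres at $o$ are $Y$, $Y^{\circ}$ and $p$. For $b \in B(\CC)$ write
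\[ p_b : S \to Y_b, \qquad S^{\circ}_b = p_b^{-1}(Y^{\circ}_b), \qquad Z_b = S^{\circ}_b \times_{Y^{\circ}_b} S^{\circ}_b . \]
The $Z_b$ are the fibres of a subscheme $\mathcal{Z} \subset S \times S \times B$. Since $o$ lies over the generic point of $B$, we may shrink $B$ over $k$ without losing $o$. By the standard results on spreading out \cite[\S\S 8, 9, 17.7]{EGA} we may thus assume that $B$ is smooth and that:
\begin{itemize}
\item[(a)] each $p_b$ is a proper surjection onto a normal variety, and $S^{\circ}_b$ is non-empty;
\item[(b)] $\mathcal{Z}$ is the complement of a relative normal crossings divisor in a smooth proper $B$-scheme.
\end{itemize}
By (b) and Ehresmann's theorem, applied with vector fields tangent to the divisor, $\mathcal{Z}$ is a trivial topological bundle over a ball $\Delta \subset B(\CC)$ around $o$.

\emph{Step 2: the closure of $Z_b$ does not move.} Each of the finitely many connected components $\mathcal{C}$ of $\mathcal{Z}|_{\Delta}$ is a family of correspondences, and $C_o$ is a component of $Z$. Proposition \ref{rigid} gives $C_b \subset R$ for all $b \in \Delta$. Choose a continuous section $b \mapsto z(b) \in C_b$. As $C_o$ is open in $R$, we have $z(b) \in C_o$ for $b$ near $o$. For such $b$ the set $C_b \cap C_o$ is non-empty and Zariski open in $C_b$. The varieties $C_b$ and $C_o$ have the same dimension, so they have the same Zariski closure in $S \times S$. After shrinking $\Delta$ we conclude that $\overline{Z_b} = \overline{Z}$ for all $b \in \Delta$.

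\emph{Step 3: specialization.} The ball $\Delta$ contains a point $b \in B(k)$. Indeed, $B$ is locally \'etale over an affine space $\mathbb{A}^d_k$, the set $k^d$ is dense in $\CC^d$, and the preimages of $k$-points are $k$-points. The set $Z_b$ is closed in $S^{\circ}_b \times S$, so by Step 2 it equals $\overline{Z} \cap (S^{\circ}_b \times S)$, and likewise for $o$. For $s \in S^{\circ}_b \cap S^{\circ}$ it follows that
\[ p_b^{-1}(p_b(s)) = \{ s' \in S : (s,s') \in \overline{Z} \} = p^{-1}(p(s)) . \]
Lemma \ref{family} now gives an isomorphism $Y_b \simeq Y$ carrying $p_b$ to $p$. Both $Y_b$ and $p_b$ are defined over $k$, because $b \in B(k)$.
\end{proof}

\subsection{The General Case}

It remains to remove the two extra hypotheses of Proposition \ref{proper}. For this we recall the extension theorem of Griffiths \cite[\S 9]{Gri}; see also \cite[Corollary 13.7.6]{CMP}.

\begin{thm}[Griffiths]
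\label{griffiths}
Let $M$ be the complement of a simple normal crossings divisor in a smooth complete complex variety $\overline{M}$. Consider a variation on $M$ whose local monodromy around each boundary component is either trivial or of infinite order, and let $X \subset \overline{M}$ be the complement of the components of the second kind. Then the variation extends to $X$, and its period map $X \to G(\ZZ) \backslash D$ is proper.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g : M \to S$ be the connected finite \'etale cover given by the kernel of the monodromy modulo $3$. Like every finite \'etale cover of $S$, it is defined over $k$ \cite[XII.5.1, XIII.4.6]{SGA}. Choose a smooth compactification of $M$ over $k$ with simple normal crossings boundary. By Minkowski's lemma, Theorem \ref{griffiths} applies to $g^{*}\VV$. The resulting variety $X \supset M$ is defined over $k$, since the boundary components are. The extended variation has the same monodromy group as $g^{*}\VV$. Its period map $\varphi_X : X \to \Gamma \backslash D$ is proper, because the composite to $G(\ZZ) \backslash D$ is proper and $\Gamma \backslash D$ is Hausdorff.

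By continuity $\varphi_X$ takes values in $T$. Its graph in $X \times T$ is the classical closure of the graph of the algebraic map $M \to T$, hence is a closed subvariety. This graph maps bijectively to $X$, and so isomorphically by Zariski's main theorem. Thus $X \to T$ is a dominant algebraic map, and $\varphi_X$ has algebraic image $T$.

Proposition \ref{proper}, applied to $X$, gives a $k$-model of $T^{\nu}$ for which $X \to T^{\nu}$ is defined over $k$. Its restriction to $M$ is $p \circ g$. The graph of $p$ is the image of the $k$-morphism $(g, p \circ g) : M \to S \times T^{\nu}$, so $p$ is defined over $k$.

Finally, let $Y_1$ and $Y_2$ be two $k$-models of $T^{\nu}$ for which $p$ is defined over $k$. The graph of their identification over $\CC$ is the closure of the image of $(p,p) : S \to Y_1 \times Y_2$. That identification is therefore defined over $k$, which proves uniqueness.
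\end{proof}

\begin{proof}[Proof of Corollary \ref{points}]
The isomorphism $\VV_{s'} \simeq \VV_s$ means that $\varphi(s') = \varphi(s)$. Since $T$ is unibranch there, only one point of $T^{\nu}$ lies above $\varphi(s)$, and so $p(s') = p(s)$. By Theorem \ref{main}, the fibre of $p$ over the $k$-point $p(s)$ is a $k$-scheme, and it is finite because $\varphi$ is quasi-finite. As $k$ is algebraically closed, all of its complex points are $k$-points.
\end{proof}

\end{document}
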